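\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\lb}{\mathcal{L}}
\newcommand{\m}{\mathcal{M}}
\newcommand{\mb}{\overline{\mathcal{M}}}
\newcommand{\ve}{\mathcal{V}ec}
\newcommand{\pic}{\mathcal{P}ic}
\newcommand{\sg}{\mathfrak{S}}
\newcommand{\bk}{\mathbf{k}}
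\newcommand{\la}{\lambda}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}

\title{\MakeUppercase{Cycles in the universal moduli stack of bundles in higher rank and genus}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine when the Chow ring of the universal moduli stack of bundles of rank $r\geq 2$ over all smooth curves of genus $g\geq 3$ is tautological. Apart from the pairs $(r,g)=(4,4)$ and $(2,8)$, which we leave open, this happens exactly when $(r+1)(g+1)\leq 21$. In the non-tautological cases of genus at most nine, we construct canonical forms which show that the Chow ring is uncountable.
\end{abstract}
\maketitle

\section*{Introduction}
Atiyah and Bott showed that the cohomology of the moduli stack of bundles on a fixed curve is generated by the K\"unneth components of the universal Chern classes \cite{AB}. Kirwan raised the problem of extending such results to universal moduli spaces, where the curve varies \cite[\S 8]{Kir}.

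Let $\ve(r,d,g)$ be the stack of bundles of rank $r$ and degree $d$ on smooth curves of genus $g$, with universal curve $\pi$ and universal bundle $\e$. The analogues of the Atiyah--Bott classes are the twisted-kappa classes
$$\kappa_{a_0,\dots,a_r}=\pi_*\big(K_\pi^{a_0+1}c_1(\e)^{a_1}\cdots c_r(\e)^{a_r}\big).$$
The Chow ring is called \emph{tautological} if they generate it.

The known results concern hyperelliptic curves. Larson computed the Chow ring of the universal Picard stack over the hyperelliptic locus \cite{Lar}. Saha conjectured that over this locus the Chow ring is tautological in every rank and injects into the cohomology of a fiber, and proved this for $r=g=2$ \cite{Sah}. Ghosh and Saha proved the conjecture for $r=2$ and obtained partial results for $rg\leq 2g+6$ \cite{GS}. They also observe that injectivity fails over $\m_g$ for $g\geq3$, because of the Gross--Schoen cycle. What remains over $\m_g$ is the question of generation. We answer it for all but two pairs $(r,g)$.

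\begin{mainthm}\label{A}
Let $r\geq 2$, $g\geq 3$ and $d\in\Z$, and assume $(r,g)\neq(4,4),(2,8)$. Then $A^*(\ve(r,d,g))$ is tautological if and only if
$$(r+1)(g+1)\leq 21.$$
\end{mainthm}

The tautological cases are thus $r\leq4$ in genus three, $r\leq 3$ in genus four, and $r=2$ in genus five and six. By excision, the Chow ring of the open substack of semistable bundles is also tautological in these cases. Just beyond the bound, no countable set of classes generates.

\begin{mainthm}\label{B}
In the setting of Theorem \ref{A}, if $g\leq 9$ and $(r+1)(g+1)>21$, then $A^*(\ve(r,d,g))$ is uncountable.
\end{mainthm}

Both theorems rest on a criterion that does not involve bundles. Call a class on the $n$-th power of the universal curve \emph{$r$-symmetric} if it is invariant under $\sg_{k_1}\times\dots\times\sg_{k_r}$ for some $k_i\geq0$ with sum $n$.

\begin{mainthm}\label{C}
For $r,g\geq2$, the ring $A^*(\ve(r,d,g))$ is tautological if and only if every $r$-symmetric class is tautological. In particular, the answer does not depend on $d$.
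\end{mainthm}

Theorem \ref{C} is a counterpart, keeping track of tautological classes, of the formula of Hoskins and Pepin Lehalleur for the motive of the stack of bundles \cite{HPL}.

For the positive part of Theorem \ref{A}, we start from the method of Canning and Larson \cite{CL}, which treats marked points imposing independent conditions on a linear system. Their results reach $11,11,7,5$ points in genus $3,4,5,6$. We need $12,12,10,12$ points, and in genus six the Chow ring with twelve points is not tautological \cite{vZ}. The new step is Theorem \ref{thm:degree}. It passes to Picard stacks, where the locus of dependent points is covered by a smaller stack of the same kind.

For Theorem \ref{B}, we construct canonical forms on products of symmetric powers of the universal curve. The form in genus three is known (see \cite[\S1.1]{CL}), and those in genus five and seven come directly from the divisors of Harris and Mumford. Genus six, eight and nine need more work. Our construction in genus nine starts from the K3 divisor on $\mb_{10}$, which Chen and Hu use to study canonical forms on universal Picard varieties in genus ten \cite{CH}. For $g\geq10$, we symmetrize the double cover cycles of Graber--Pandharipande, van Zelm and Arena et al.\ \cite{GP,vZ,ACC}.

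\subsection*{Notation}
We work over $\mathbb C$. Chow groups have rational coefficients and are those of \cite{Kre}. For a stack of bundles, $A^i$ is computed on an open substack of finite type whose complement has codimension greater than $i$.

Throughout, $\pi:\C\to B$ is a family of smooth curves of genus $g\geq2$ over a smooth quotient stack of finite type, and products are taken over $B$. A class on $\C^n$ is \emph{tautological} if it is a polynomial in the relative canonical classes $K_i$, the diagonals $\Delta_{ij}$ and the kappa classes. We write $\C^{(k)}$ for the symmetric power and $\D$ for its universal divisor. For $\bk=(k_1,\dots,k_r)$ with sum $n$, we put $\C^{(\bk)}=\prod\C^{(k_i)}$ and $\sg_\bk=\prod\sg_{k_i}$, so that $A^*(\C^{(\bk)})=A^*(\C^n)^{\sg_\bk}$. The stack of bundles of rank $b$ and degree $e$ on $\C/B$ is $\V_{b,e}$, and $\pic^e=\V_{1,e}$.

The Hodge bundle on $\mb_g$ is $\E$, with determinant $\la$. The stack $\mb_g$ has canonical class $13\la-2\delta$, and its Picard group is torsion-free for $g\geq3$ \cite{HM,AC}.

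\section{Reduction to symmetric products}
We shall need to enlarge the tautological ring on special families of curves, so we work with a general collection of classes.

\begin{definition}
A \emph{system} $S$ is a collection of graded $\Q$-subalgebras $S(\C^n)\subset A^*(\C^n)$, $n\geq0$, stable under pullback and pushforward along permutations, projections and diagonals.
\end{definition}
The tautological classes form the smallest system.

\begin{definition}
A \emph{standard stack} is a finite product $X$ of stacks $\C^{(k)}$, $\V_{b,e}$ and $B\gm$. Each factor gives a \emph{universal bundle} on $\C\times X$, which is $\mo(\D)$ for $\C^{(k)}$. Let $S(X)\subset A^*(X)$ be spanned by the pushforwards along $\C^n\times X\to X$ of classes $\alpha\gamma$. Here $\alpha\in S(\C^n)$, and $\gamma$ is a monomial in Chern classes of universal bundles pulled back along the $n$ projections to $\C\times X$. An open substack $U\subset X$ is \emph{$S$-generated} if $S(X)\to A^*(U)$ is surjective.
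\end{definition}

The space $S(X)$ is a ring, and $S(X\times B\gm)=S(X)[t]$. For $X=\C^n$ it is the given ring. It does not change if a universal bundle is twisted by $\omega_\pi$. For the tautological system on $\m_g$, the ring $S(\V_{r,d})$ is the ring generated by the twisted-kappa classes.

\begin{lemma}\label{lem:formal}
Let $X$ be a standard stack.
\begin{enumerate}
\item If $\mathrm{ch}(F)$ is a polynomial in Chern classes of universal bundles with coefficients in $S(\C)$, then the Chern classes of $R\pi_*F$ lie in $S(X)$.
\item Pushforward maps $S(\C^{(k)}\times X)$ into $S(X)$.
\item Pullback identifies $S(\C^{(k)}\times X)$ with $S(\C^k\times X)^{\sg_k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is Grothendieck--Riemann--Roch. The divisor $\D$ pulls back to a sum of diagonals on $\C\times\C^k$, which gives (2) and one inclusion in (3). The graph of $\C^k\to\C^{(k)}$ has class $\prod_j(\D_j-\sum_{i<j}\Delta_{ij})$, where $\D_j$ is the condition that the $j$-th point lies on the divisor. By (2), pushforward along $\C^k\times X\to\C^{(k)}\times X$ therefore preserves $S$. This gives the other inclusion.
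\end{proof}

\begin{lemma}\label{lem:rank}
Let $Y$ be a standard stack and $b\geq1$. If $Y\times\C^{(k)}\times\V_{b-1,e}$ is $S$-generated for all $k,e$, then so is $Y\times\V_{b,d}$ for all $d$.
\end{lemma}
\begin{proof}
Fix $i$, and choose an open substack $U\subset\V_{b,d}$ of finite type whose complement has codimension greater than $i$. After twisting by a power of $\omega_\pi$, we may assume $h^1(E)=0$ and $h^0(E)>i$ on $U$. Let $X$ parametrize a point of $Y$, a bundle $E$ in $U$ and a nonzero section $s$ of $E$. Then $A^i(X)=A^i(Y\times\V_{b,d})$.

The condition $s|_D=0$ defines a substack $X_k\subset\C^{(k)}\times X$. It is the zero locus of a section of $\pi_*(\e|_\D)$, so it carries a localized top Chern class $[X_k]^{\mathrm{vir}}$. By Lemma \ref{lem:formal}, the product of $[X_k]^{\mathrm{vir}}$ with a class from $S(Y\times\C^{(k)}\times\V_{b,d})$ pushes forward to a class on $X$ that comes from $S(Y\times\V_{b,d})$.

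Let $X_k^\circ\subset X_k$ be the open locus where $D$ is the whole zero divisor of $s$. It is open in the stack of extensions
$$0\to\mo(D)\to E\to E'\to0,$$
which is a vector bundle stack over $Y\times\C^{(k)}\times\V_{b-1,d-k}$ \cite[\S3]{GHS}. Its dimension over $Y$ is $k+b(b-1)(g-1)+d-bk$, the expected one. So $[X_k]^{\mathrm{vir}}$ restricts to its fundamental class. By hypothesis and the identity $c(E')=c(E)/(1+\D)$, every class on $X_k^\circ$ is restricted from $S(Y\times\C^{(k)}\times\V_{b,d})$. The $X_k^\circ$ form a finite stratification of $X$, and excision finishes the proof.
\end{proof}

\begin{lemma}\label{lem:pic}
Let $Y$ be a standard stack. If $Y\times\pic^e$ is $S$-generated for one $e$, then so is $Y\times\C^{(k)}$ for every $k$.
\end{lemma}
\begin{proof}
For $k>2g-2$, the stack $\C^{(k)}$ is the complement of the zero section in a vector bundle over $\pic^k$. This proves the claim for large $k\equiv e \pmod{2g-2}$.

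To lower $k$, consider two operators on $\bigoplus_kA^*(Y\times\C^k)^{\sg_k}$. Let $u$ be the sum of the pullbacks along the $k+1$ projections $\C^{k+1}\to\C^k$. Let $\partial$ multiply by $K_k/(2g-2)$ and push forward along the last factor. Then $\partial u-u\partial=1$, so
$$\alpha=\partial\sum_{j\geq0}\frac{(-1)^j}{(j+1)!}u^{j+1}\partial^j\alpha .$$
Hence $\partial$ is surjective. It preserves $S$ by Lemma \ref{lem:formal}.
\end{proof}

Theorem \ref{C} is the following statement for the tautological system.

\begin{theorem}\label{thm:criterion}
Let $r\geq2$ and $d\in\Z$. The stack $\V_{r,d}$ is $S$-generated if and only if all $r$-symmetric classes lie in $S$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:formal}(3), the second condition says that every $\C^{(\bk)}$ with $r$ factors is $S$-generated. It implies the first by $r$ applications of Lemma \ref{lem:rank}.

Conversely, choose $d_1>\dots>d_r$ with sum $d$, and put $P=\prod\pic^{d_i}$. The Harder--Narasimhan stratum of this type is closed in an open substack of $\V_{r,d}$. It is a vector bundle stack over $P$, with a section given by direct sum. Along this section its normal bundle is $\bigoplus_{i<j}R^1\pi_*(L_i^{-1}L_j)$. Let $\epsilon$ be the top Chern class of that bundle. Pushing a class $\alpha\in A^*(P)$ forward from the stratum and restricting back, we obtain $\alpha\epsilon\in S(P)$.

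The ring $A^*(P)$ is generated by the classes $\pi_*(Kc_1(L_i))\in S(P)$ and by pullbacks from the product of the relative Picard schemes. Indeed, $P$ is a finite gerbe over the product of these schemes with $(B\gm)^r$. Let $\alpha$ be such a pullback, and let $a:P\times B\gm\to P$ twist $L_i$ by the $i$-th power of the universal line. Then $a^*\alpha=\alpha$ and $a^*S(P)\subset S(P)[t]$. The leading coefficient of $a^*\epsilon$ in $t$ is a nonzero rational number. Comparing leading coefficients gives $\alpha\in S(P)$.

Thus $P$ is $S$-generated, and we apply Lemma \ref{lem:pic} to each factor.
\end{proof}

\begin{corollary}\label{cor:countable}
If $A^*(\C^{(\bk)})$ is uncountable for some $\bk$ with $r$ entries, then so is $A^*(\V_{r,d})$.
\end{corollary}
\begin{proof}
By the theorem, $\V_{r,d}$ is generated by the system of all classes. If its Chow ring is countable, it is generated by a countable system $S$. The theorem then gives $A^*(\C^{(\bk)})\subset S(\C^n)$.
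\end{proof}

\section{Curves moving in a linear system}
In this section $r\geq2$, and $M$ is a line bundle on $\C$ with $c_1(M)\in S(\C)$.

\begin{lemma}\label{lem:aj}
Let $X=X'\times\pic^e$ be a standard stack. Let $N$ be the universal bundle of the last factor, tensored with powers of $M$, $\omega_\pi$ and universal line bundles of $X'$. Suppose that $N$ has degree $j\geq0$. Then the locus
$$\Gamma=\{D\in|N|\}\subset\C^{(j)}\times X$$
is isomorphic to $X'\times\C^{(j)}\times B\gm$, and pushforward maps $S(\Gamma)$ into $S(X)$.
\end{lemma}
\begin{proof}
On $\Gamma$, the bundle $N(-\D)$ is pulled back from the base, which gives the isomorphism. The generator $t$ is the restriction of $\pi_*(Kc_1(N(-\D)))/(2g-2)$. So every class in $S(\Gamma)$ is restricted from $S(\C^{(j)}\times X)$. The locus $\Gamma$ has the expected codimension $g$. By Porteous' formula its class is $c_g(-R\pi_*N(-\D))$. Now apply Lemma \ref{lem:formal}.
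\end{proof}

\begin{theorem}\label{thm:degree}
Suppose that $M$ has degree $m\geq(r+1)g-1$. For $0\leq k\leq g$, let
$$U_k=\{H^1(M(-D_1-\dots-D_r))=0\}\subset(\C^{(g)})^{r-1}\times\C^{(k)}.$$
If every $U_k$ is $S$-generated, then all $r$-symmetric classes lie in $S$.
\end{theorem}
\begin{proof}
We show by induction on $k\leq g$ that $X_k=(\pic^g)^{r-1}\times\C^{(k)}$ is $S$-generated. The line bundle
$$N=\omega_\pi\otimes M^{-1}\otimes L_1\otimes\dots\otimes L_{r-1}(\D)$$
has degree $j=(r+1)g-2-m+k<k$. Let $Z\subset X_k$ be the locus where it has a nonzero section.

Every line bundle of degree $g$ is effective. So $r-1$ applications of Lemma \ref{lem:aj} give a proper surjection
$$(\C^{(g)}\times B\gm)^{r-1}\times\C^{(k)}\to X_k$$
whose pushforward preserves $S$. By Serre duality, the preimage of $X_k\setminus Z$ is $U_k\times(B\gm)^{r-1}$. Hence $X_k\setminus Z$ is $S$-generated.

If $j<0$, then $Z$ is empty. Otherwise, Lemma \ref{lem:aj} applied to $N$ gives a proper surjection
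$$(\pic^g)^{r-2}\times\C^{(k)}\times\C^{(j)}\times B\gm\to Z,$$
and pushforward to $X_k$ preserves $S$. The source is $S$-generated, by the induction hypothesis for $X_j$ and Lemma \ref{lem:pic}. Excision completes the induction.

Finally, Lemma \ref{lem:aj} gives a proper surjection $X_g\times B\gm\to(\pic^g)^r$ preserving $S$. So $(\pic^g)^r$ is $S$-generated, and we conclude by Lemma \ref{lem:pic}.
\end{proof}

\begin{definition}
Let $p:\X\to T$ be a smooth projective morphism to a smooth quotient stack, and let $\lb$ be a line bundle on $\X$ with no higher cohomology on the fibers. A \emph{linear family} is an open substack $B\subset\Gr(c,p_*\lb)$ such that the base loci form a family $\C\to B$ of smooth curves and $H^0(X,\lb)\to H^0(C,\lb)$ is surjective at every point. Its \emph{degree} is $\deg\lb|_C$.
\end{definition}

\begin{corollary}\label{cor:linear}
Consider a linear family of degree at least $(r+1)g-1$. If $S$ contains $A^*(B)$ and the pullbacks of all classes on the fiber powers $\X^l$, then all $r$-symmetric classes lie in $S$.
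\end{corollary}
\begin{proof}
Take $M=\lb|_\C$. Let $O_l\subset\C^l$ be the locus of distinct points with $H^1(M(-\sum x_i))=0$. Such points impose independent conditions on $H^0(X,\lb)$. Hence $O_l$ is open in a Grassmann bundle over an open substack of $\X^l$. The universal subbundle is pulled back from $B$, so
\begin{equation}\label{eq:ambient}
A^*(O_l)\text{ is generated by pullbacks from }B\text{ and }\X^l.
\end{equation}
Stratify the preimage of $U_k$ in $\C^{(r-1)g+k}$ according to which points coincide. Discarding repeated points preserves the vanishing of $H^1$, so each stratum is open in some $O_l$. Since $S$ is stable under pushforward along diagonals, $U_k$ is $S$-generated. Apply Theorem \ref{thm:degree}.
\end{proof}

\section{The tautological range}
\begin{theorem}\label{thm:positive}
For $(r,g)=(4,3),(3,4),(2,5),(2,6)$, all $r$-symmetric classes over $\m_g$ are tautological.
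\end{theorem}

In these four cases, $(r+1)g-1$ equals $14,15,14,17$. We use three known results.
\begin{itemize}
\item The ring $A^*(\m_g)$ is tautological for $g\leq6$, by work of Faber, Izadi and Penev--Vakil; see \cite{PV}.
\item The ring $A^*(\m_{6,n})$ is tautological for $n\leq5$ \cite{CL}. Stratifying by diagonals, the same holds for $\C^n$ over $\m_6$.
\item The Chow ring of the Hurwitz stack of smooth triple covers of $\p^1$ is generated by $\kappa_1$ \cite{CLH}.
\end{itemize}

We remove from $\m_g$, in this order, the hyperelliptic curves, the trigonal curves if $g\geq4$, and the plane quintics and bielliptic curves if $g=6$. Each locus is closed in the complement of the previous ones. What remains is the locus of plane quartics if $g=3$, nothing if $g=4$, and the locus of complete intersections of three quadrics if $g=5$. If $g=6$, it is the locus $\m_6^\circ$ of curves with finitely many $g^1_4$'s \cite{ACGH}. By excision, it suffices to show that the $r$-symmetric classes over each stratum have tautological pushforward.

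\subsection{Curves on a fixed rational variety}
\begin{lemma}\label{lem:fixed}
Let $B$ be a linear family of degree at least $(r+1)g-1$ on a projective space or Hirzebruch surface $X$. Let $G$ be a connected group of automorphisms of $X$ preserving $B$, and put $Z=[B/G]$. Let $\ell\in A^1(\C_Z)$, and suppose that every divisor class of $X$ restricts fiberwise to a fixed rational combination of $K$ and $\ell$. Then every $r$-symmetric class over $Z$ is a polynomial in the $K_i,\Delta_{ij},\ell_i$ with coefficients in $A^*(Z)$.
\end{lemma}
\begin{proof}
The ring $A^*(X^l)$ is generated by divisors from the factors. So the assertion over $B$ follows from Corollary \ref{cor:linear}. Choosing a Borel subgroup factors $B\to Z$ into affine bundles, $\gm$-torsors and a proper surjection. The assertion descends along affine bundles by homotopy invariance, and along proper surjections by the projection formula. Pullback along a $\gm$-torsor is the quotient by its first Chern class, so in this case it descends by induction on codimension.
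\end{proof}

We apply this to the following standard presentations. The trigonal ones are due to Miranda \cite{Mir}.
\begin{center}
\begin{tabular}{l|c|c}
$Z$&$X$&degree\\\hline
hyperelliptic curves&$\mathbb F_{g+1}$&$4g+4$\\
triple covers with Maroni invariant $e$&$\mathbb F_e$&$3g+6$\\
plane quartics&$\p^2$&$16$\\
intersections of three quadrics&$\p^4$&$16$\\
plane quintics&$\p^2$&$25$
\end{tabular}
\end{center}
Restriction of sections is surjective, because $H^1(\mo_X)=0$ for the surfaces and by Noether's theorem for $\p^4$. All degrees satisfy the required bound.

Outside the second row we can take $\ell=0$. Since $A^*(\m_g)$ is tautological, the projection formula settles these strata.

In the second row, we take $\ell$ to be the class of the pencil. Excision along the Maroni strata shows that $r$-symmetric classes over the Hurwitz stack are polynomials in the $\ell_i$ with tautological coefficients. The next lemma then settles the trigonal stratum.

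\begin{lemma}\label{lem:pencil}
Let either $k=3$, $g\geq4$ and $\m'\subset\m_g$ be the non-hyperelliptic locus, or $k=4$ and $\m'=\m_6^\circ$. Let $w:W\to\m'$ be the finite morphism from the stack of curves with a $g^1_k$. Normalize the class $\ell$ of the pencil by $\pi_*(K\ell)=0$. Then $w_*$ maps polynomials in the $\ell_i$ with tautological coefficients to tautological classes.
\end{lemma}
\begin{proof}
All these pencils are complete and base point free. So $W$ is open in a Hurwitz stack, and it is smooth and irreducible of dimension $2g+2k-5$. Put
$$Y=\{h^0(y_1+\dots+y_k)\geq2\}\subset\C^k_{\m'}.$$
This is the degeneracy locus of $\E\to\pi_*(\omega_\pi|_{y_1+\dots+y_k})$. It has the expected codimension $g-k+1$, so $[Y]$ is tautological by Porteous' formula.

The morphism $Y\to W$ is proper with one-dimensional fibers, on which $\sum K_{y_i}$ is ample. Hence $[Y]\cdot\sum K_{y_i}$ pushes forward to a positive multiple of $[W]$. On $\C\times Y$, the class $\ell$ becomes the tautological class
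$$\sum_i\Delta_{x,y_i}-\frac1{2g-2}\sum_iK_{y_i}.$$
The lemma follows from the projection formula.
\end{proof}

\subsection{General curves of genus six}\label{sec:six}
Let $\mathcal T$ be the smooth projective variety parametrizing sequences of four blowups of $\p^2$, at points $p_1,\dots,p_4$ which may be infinitely near. Let $p:\X\to[\mathcal T/\mathrm{SL}_3]$ be the universal surface, $H$ the hyperplane class, and $E_i$ the total transforms of the exceptional divisors. Put $\lb=\mo(6H-2\sum E_i)$.

Let $B$ be the stack of such surfaces together with a smooth connected curve $C\in|\lb|$ that lies in $\m_6^\circ$. As $\deg\lb|_C=20$ and the surface is rational, $\lb$ has no higher cohomology. So $B$ is a linear family of degree $20$ over an open substack of $[\mathcal T/\mathrm{SL}_3]$.

\begin{lemma}\label{lem:proper}
The morphism $f:B\to\m_6^\circ$ is proper and surjective.
\end{lemma}
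\begin{proof}
On a curve in $\m_6^\circ$, every $g^2_6$ is complete and base point free. It maps the curve birationally onto a sextic with no point of multiplicity greater than two. Any other behavior would make the curve hyperelliptic, trigonal, bielliptic or a plane quintic.

Take a family in $\m_6^\circ$ over a discrete valuation ring, with a lift of its generic point to $B$. The $g^2_6$ extends uniquely and gives a family of sextics. The points $p_i$ extend uniquely, since $\mathcal T$ is projective. At each step the special curve has multiplicity at least two at $p_i$, hence exactly two. So the limit in $|\lb|$ is the strict transform of the special sextic. It is integral with arithmetic and geometric genus six, and therefore smooth. This verifies the valuative criterion.

A general curve of genus six has a sextic model with four nodes, so $f$ is surjective.
\end{proof}

The classes $H-E_1,\dots,H-E_4$ and $2H-\sum E_i$ cut out five pencils of degree four. Let $\ell^1,\dots,\ell^5$ be their normalized classes, and let $S$ be the system on $B$ that they generate.

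\begin{lemma}\label{lem:sixgen}
All $2$-symmetric classes over $B$ lie in $S$.
\end{lemma}
\begin{proof}
Let $h_j$ be the pullback of $H$ along $p_j$, and for $i<j$ let $e_{ij}$ be the pullback of $E_i$ along $p_j$. Let $z$ be the hyperplane class of $\p(p_*\lb)$. By the blowup and projective bundle formulas, these divisors and $A^*(B\mathrm{SL}_3)$ generate $A^*(B)$. The points $p_1,p_2$ determine a flag in $\p^2$, so the classes from $B\mathrm{SL}_3$ are polynomials in divisors. Thus $h_j,e_{ij},z$ generate $A^*(B)$.

The only nonzero pushforwards of cubic monomials in $H$ and the $E_i$ are
$$p_*(HE_j^2)=-h_j,\qquad p_*(E_iE_j^2)=-e_{ij}\ \ (i<j),\qquad p_*(E_j^3)=-3h_j+\sum_{i<j}e_{ij}.$$
We have $[\C]=6H-2\sum E_i+z$ and $K=3H-\sum E_i+z$. It follows that
$$\pi_*(H^2)=z,\quad\pi_*(HE_j)=2h_j,\quad\pi_*(E_iE_j)=2e_{ij},\quad\pi_*(E_j^2)=-z,$$
and that $\kappa_1=25z-12\sum h_j+4\sum e_{ij}$. Therefore
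\begin{align*}
\pi_*\big((E_i-E_j)^2\big)&=-2z-4e_{ij},\\
\pi_*\big((H-E_i-E_j-E_k)^2\big)&=-2z-4(h_i+h_j+h_k)+4(e_{ij}+e_{ik}+e_{jk}).
\end{align*}
The ten divisors on the left have degree zero and agree fiberwise with differences $\ell^a-\ell^b$. So the ten pushforwards equal $\pi_*((\ell^a-\ell^b)^2)$, and they lie in $S(B)$. Their sum is $\kappa_1-45z$. Hence $S(B)$ contains $z$, then all $e_{ij}$, then all $h_j$, and so $S(B)=A^*(B)$.

Modulo classes from $B$, the restrictions of $H$ and the $E_i$ are combinations of the $\ell^a$. The classes $H$ and $E_i$ on the factors generate $A^*(\X^l)$ over the base. Now apply Corollary \ref{cor:linear}.
\end{proof}

\begin{lemma}
All $2$-symmetric classes over $\m_6^\circ$ are tautological.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:proper} and \ref{lem:sixgen}, it suffices to show that $f_*\prod_{a=1}^5P_a(\ell^a)$ is tautological, where $P_a(\ell)$ is any monomial in the $\ell_i$.

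The morphism $w:W\to\m_6^\circ$ of Lemma \ref{lem:pencil} is finite and flat of degree five. The five pencils define a morphism $B\to W^5$. It is generically finite onto the closure of the locus of distinct tuples. By inclusion--exclusion over the generic point, this closure is, as a cycle, an integral combination of the partial diagonals $W^\rho$, where $\rho$ runs over the partitions of $\{1,\dots,5\}$. By flat base change, $W^\rho$ contributes
$$\prod_{I\in\rho}w_*\prod_{a\in I}P_a(\ell).$$
This is tautological by Lemma \ref{lem:pencil}.
\end{proof}

\subsection{Bielliptic curves of genus six}
This stratum supports a non-tautological class on $\C^{12}$ \cite{vZ}, so here we must make further use of the symmetry.

Let $\e\to\m_{1,1}$ be the universal elliptic curve, with zero section $\sigma$, and put $\eta=\mo(5\sigma)$. Let $B'$ parametrize sections $b$ of $\eta^2$ with simple zeros, modulo the scaling action on $\eta$. The curves $y^2=b$ define a finite morphism from $B'$ onto the bielliptic locus. The stack $B'$ is a finite gerbe over the complement of a relatively ample divisor in a projective bundle over $\m_{1,1}$. Hence $A^*(B')=\Q$.

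Write $q:\C\to\e$ for the double cover and $\bar\Delta$ for the graph of the involution. We have $K=5q^*\sigma$, $K^2=0$ and $\Delta\bar\Delta=\Delta K_1$. Let $S(\C^n)$ be generated by the $K_i,\Delta_{ij},\bar\Delta_{ij}$. It is spanned by the images of tautological classes under the involutions of the factors. In particular, $S$ is a system.

\begin{lemma}
All $2$-symmetric classes over $B'$ lie in $S$.
\end{lemma}
\begin{proof}
The smooth curves $y^2+ay+b=0$ in the total space of $\eta$ form a linear family $B$ of degree $20$ on $\p(\mo\oplus\eta)$. Completing the square factors $B\to B'$ into an affine bundle and a $\gm$-torsor. Since $A^1(B')=0$, the Chow rings of $\C^n$ over $B$ and $B'$ agree. We check the hypothesis of Theorem \ref{thm:degree} over $B$.

Stratify $U_k$ by the multiplicities of the points in the two divisors. Each stratum is open in some $O_l/G$, where the Young subgroup $G$ permutes points with the same pair of multiplicities. Seven distinct nonzero pairs have total multiplicity at least $14$, while the two divisors have total degree at most $12$. So $G$ has $t\leq6$ factors.

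By \eqref{eq:ambient}, every class on the stratum comes from $\e^l/G$, which is a product of projective bundles over $\e^t$. The diagonals and zero sections stratify $\e^t$ by stacks $\m_{1,j}$ with $j\leq7$, and these have trivial Chow rings \cite{Bel}. Thus $A^*(\e^l/G)$ is generated by divisors. Divisor classes on $\e^l$ are spanned by diagonals and zero sections, whose pullbacks lie in $S$. So $U_k$ is $S$-generated.
\end{proof}

Consider the orthogonal projectors
$$\pi_0=K_1/10,\qquad\pi_2=K_2/10,\qquad\pi_-=(\Delta-\bar\Delta)/2,\qquad\pi_+=\Delta-\pi_0-\pi_2-\pi_-.$$
The projector $\pi_+$ cuts out $h^1(\e)$. The motive $\Sym^3h^1(\e)$ vanishes, and $\Sym^2h^1(\e)$ is the Lefschetz motive, embedded by the class $\pi_+$ \cite{Kun}. Let $F\subset A^*(\C^n)$ be spanned by the images of $1$, $\pi_+$ and $\pi_+\times\pi_+$ under tautological correspondences from $B'$, $\C^2$ and $\C^4$.

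\begin{lemma}\label{lem:biell}
All $2$-symmetric classes over $B'$ lie in $F$.
\end{lemma}
\begin{proof}
Let $s$ be the averaging operator of $\sg_{k_1}\times\sg_{k_2}$. The involution acts by a sign on the image of each projector. So $S(\C^n)$ is spanned by classes
$$\alpha=(\pi_{\epsilon_1}\otimes\dots\otimes\pi_{\epsilon_n})\tau,\qquad\epsilon_i\in\{0,2,+,-\},$$
with $\tau$ tautological. We prove $s\alpha\in F$ by descending induction on the number of indices $+$.

If one of the two blocks contains at least three such indices, then $s\alpha=0$. If a block contains exactly two, averaging over their transposition splits off a factor $\pi_+$. The other factor is a contraction of $\alpha$, so it lies in $S$. We may thus assume that $\alpha=\pi_+^{\times u}\times\beta$, where $\beta$ has the displayed form with $v$ indices $+$. Each block contributes at most one to $u+v$, so $u+v\leq2$.

In the expression for $\beta$, replace every $\pi_-$ by the tautological projector $\pi_++\pi_-$. This turns $\alpha$ into the image of $\pi_+^{\times(u+v)}$ under a tautological correspondence, which lies in $F$. The difference is a sum of classes with more indices $+$, to which the induction hypothesis applies.
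\end{proof}

The pushforwards of $1$, $\pi_+$ and $\pi_+\times\pi_+$ are tautological over $\m_6$, because they involve at most four points. By the projection formula, so is the pushforward of every class in $F$. This completes the proof of Theorem \ref{thm:positive}.

\section{Canonical forms in genus at most nine}
Put $F_\bk=\omega_{\mb_g}\otimes\bigwedge^{k_1}\E\otimes\dots\otimes\bigwedge^{k_r}\E$.

\begin{theorem}\label{thm:forms}
The bundle $F_\bk$ has a nonzero section on $\mb_g$ in each of the following cases:
$$\begin{array}{c|ccccccc}
g&3&4&5&6&7&8&9\\\hline
\bk&(3,3,3,3,3)&(4,4,4,2,2)&(5,5,5)&(6,6,6)&(7,7)&(8,3,3)&(9,4)
\end{array}$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{B}, given Theorem \ref{thm:forms}]
A section of $F_\bk$ is a $\sg_\bk$-invariant canonical form on the $n$-th power of the universal stable curve. This stack has Gorenstein toric singularities, so the form is square-integrable. It therefore defines a nonzero holomorphic top form on a smooth projective compactification $Z$ of a dense open subset $U$ of the coarse space of $\C^{(\bk)}$.

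Suppose that $A_0(U)$ is countable. Then $A_0(Z)$ is supported on $Z\setminus U$ together with countably many points. By the usual countability argument, finitely many of these points suffice. The decomposition of the diagonal \cite{BS} then forces all holomorphic top forms on $Z$ to vanish, a contradiction.

So $A^*(\C^{(\bk)})$ is uncountable. We may append zeros to $\bk$, and Corollary \ref{cor:countable} gives every case of Theorem \ref{B}.
\end{proof}

\subsection{Genus three, four, five and seven}
Consider the multiplication map $\mu:\Sym^2\E\to\pi_*\omega_\pi^2$. Its source and target have first Chern classes $(g+1)\la$ and $13\la-\delta$.

For $g=3$, the square of $\det\mu$ is a nonzero section of $18\la-2\delta$, as required.

For $g=4$, the maximal minors of $\mu$ give a section $Q$ of $\Sym^2\E\otimes(8\la-\delta)$. At a general curve, $Q$ is the smooth quadric containing the canonical model. The $2\times2$ minors of $Q$ therefore form a nonzero section of $(\bigwedge^2\E)^{\otimes2}\otimes(16\la-2\delta)=F_{(4,4,4,2,2)}$.

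By \cite{HM}, the trigonal divisor in genus five and the tetragonal divisor in genus seven have classes
$$8\la-\delta_0-4\delta_1-6\delta_2\qquad\text{and}\qquad15\la-2\delta_0-9\delta_1-15\delta_2-18\delta_3.$$
So $16\la-2\delta$ is effective for $g=5$, and $15\la-2\delta$ is effective for $g=7$.

\subsection{Extension across the boundary}
\begin{lemma}\label{lem:extend}
Let $g\leq9$ and $r\leq3$. A rational section of $F_\bk$ with no pole in $\m_g$ and no pole along $\Delta_0$ is regular on $\mb_g$.
\end{lemma}
\begin{proof}
For $i=1,2,3,4$, take a general pencil of plane cubics, of $(2,3)$-curves on a quadric, of plane quartics, or of $(3,3)$-curves. Attach a fixed curve of genus $g-i$ at a base point. The resulting curves $R$ sweep out a dense subset of $\Delta_i$, and they meet no other $\Delta_j$ with $j>0$. We have
$$\E|_R=\mo(1)^{i}\oplus\mo^{g-i},\qquad R\cdot\delta_i=-1,\qquad R\cdot\delta_0=12,\,20,\,27,\,34.$$
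Hence $\omega_{\mb_g}$ has degree $-9,-12,-13,-14$ on $R$. Each exterior power of $\E$ adds at most $i$ to the degree of a summand. So $F_\bk(a\Delta_i)|_R$ is a sum of negative line bundles for every $a\geq1$. A pole of exact order $a$ would give a nonzero section of this bundle for general $R$.
\end{proof}

\subsection{Genus nine}
Farkas and Popa \cite[Theorem 1.6]{FP} showed that the closure of the K3 locus in $\mb_{10}$ has class $7\la-\delta_0-5\delta_1-\sum_{i\geq2}b_i\delta_i$ with $b_i>0$. This gives a section of $7\la-\delta_0-5\delta_1$ that does not vanish identically on $\Delta_0$. Pull it back along the gluing map $\xi:\mb_{9,2}\to\mb_{10}$.

Consider irreducible stable curves of genus nine with two nonsingular points, which may coincide. On this locus $\xi^*\delta_1=\Delta_{12}$, $\xi^*\delta_0=\delta_0-\psi_1-\psi_2$ and $\psi_i=K_i+\Delta_{12}$. We obtain a nonzero section of
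$$7\la-\delta_0+K_1+K_2-3\Delta_{12}.$$
The locus where a point lies at a node has codimension two in the normal stack $\C^2$. So over the irreducible curves we get a section $\sigma$ of $\E\otimes\E\otimes(7\la-\delta_0)$, which vanishes to order at least three on the diagonal of each $C\times C$.

The pulled back section is invariant under exchanging the two points. The identification $\xi^*\la\simeq\la$ is given by the residue at the first point, so it changes sign under this exchange. The identification of the conormal line with $\psi_1\otimes\psi_2$ is symmetric. As seven is odd, $\sigma$ is alternating.

If $\sigma\wedge\sigma=0$, then at a general curve $\sigma=\alpha\wedge\beta$ for two independent differentials. Their Wronskian is nonzero, so $\sigma$ would vanish on the diagonal to order one only. Therefore $\sigma\wedge\sigma$ is a nonzero section of $\bigwedge^4\E\otimes(14\la-2\delta_0)$. By Lemma \ref{lem:extend}, it extends to a section of $F_{(9,4)}$.

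\subsection{Genus eight}
Let $U=\mathbb C^6$ and $G=\Gr(8,\bigwedge^2U)$, with universal subbundle $\mathcal S$. Let $G^\circ$ be the locus where $\p\mathcal S\cap\Gr(2,U)$ is an irreducible curve with at most one node, and let $\phi:G^\circ\to\mb_8$ be the moduli map. By Mukai \cite{Muk}, every smooth curve without a $g^2_7$ lies in the image, and the general fiber is one $\mathrm{PGL}_6$-orbit.

A general line in $G$ is a Lefschetz pencil on a K3 surface, with $66$ singular members, all irreducible. So $G\setminus G^\circ$ has codimension at least two, and $\phi^*\delta=\mo(66)$. Adjunction gives $\phi^*\E=\mathcal S^\vee(1)$, equivariantly for $\mathrm{SL}_6$. Thus $\phi^*\la=\mo(9)$, and
$$\phi^*\omega_{\mb_8}=\mo(-15)=\omega_G,\qquad\phi^*F_{(8,3,3)}=\textstyle\bigwedge^3\mathcal S^\vee\otimes\bigwedge^3\mathcal S^\vee.$$

The representation $\bigwedge^3(\bigwedge^2U)$ contains the self-dual representation of highest weight $(2,2,2)$. It therefore carries a nonzero $\mathrm{SL}_6$-invariant bilinear form. Any six vectors lie in an $8$-plane, so this form gives a nonzero invariant section of $\phi^*F_{(8,3,3)}$. It descends to a rational section $s$ of $F_{(8,3,3)}$. By Mukai's theorem, the only divisor in $\m_8$ along which $s$ can have a pole is the Brill--Noether divisor $D$ of curves with a $g^2_7$.

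To exclude a pole along $\Delta_0$, it suffices to show that the image of $\phi$ contains its general point. We first check that stabilizers in $G^\circ$ are finite outside codimension two. A nonzero element $A$ of the Lie algebra of a stabilizer acts trivially on the stable curve. So the $8$-plane lies in an eigenspace of $A$ on $\bigwedge^2U$.

If $A$ is not nilpotent, its semisimple part shows that these eigenspaces have dimension at most $10$. If $A$ is nilpotent of rank at least two, it degenerates to Jordan type $(2,2,1,1)$, and the kernel has dimension at most $9$. If $A$ has rank one, the kernel has dimension $11$, and such $A$ form a $9$-dimensional family up to scalars. So the $8$-planes with infinite stabilizer form a set of dimension at most $\max(34+16,\,9+24)=50$, while $\dim G=56$.

Away from this set, $[G^\circ/\mathrm{PGL}_6]\to\mb_8$ is a birational morphism of smooth Deligne--Mumford stacks. Its Jacobian is a nonzero section of $\omega_G\otimes\phi^*\omega_{\mb_8}^{-1}=\mo$, hence a constant. So the morphism is \'etale, and its image contains the general point of $\Delta_0$.

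Finally, $D$ is irreducible, and its closure has class a positive multiple of $22\la-3\delta_0-\sum_{i>0}b_i\delta_i$ \cite{EH1,EH2}. It is swept out by pencils $R$ of plane septics with seven fixed nodes \cite{Far}. These satisfy $\E|_R=\mo(1)^8$ and $R\cdot\delta_0=59$, and they miss $\Delta_i$ for $i>0$. Thus $F_{(8,3,3)}|_R$ is trivial and $R\cdot\overline D<0$. As in Lemma \ref{lem:extend}, this excludes a pole along $D$. That lemma now shows that $s$ is regular.

\subsection{Genus six}
Let $X=\overline M_{0,5}$ be the smooth quintic del Pezzo surface, with automorphism group $\sg_5$. Put $V_k=H^0(X,-kK_X)$ and $P=\p V_2$. Then $P/\sg_5$ is birational to $\m_6$, the representation $V_1$ is irreducible of dimension six, and $V_2$ is a $16$-dimensional quotient of $\Sym^2V_1$ \cite{SB}. The character table gives
$$\Sym^2V_1=\mathbf1\oplus\mathrm{sgn}\oplus\mathbf4\oplus\mathbf5^{\oplus2}\oplus\mathbf5'.$$
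All these representations are orthogonal. Whichever five-dimensional summand is removed, the space of invariant quadratic forms on $V_2$ has dimension at least five.

Let $X_t$ be the blowup of $\p^2$ at $[0:0:1],[1:0:0],[0:1:0],[1:1:t]$, and identify $X$ with $X_1$. Let $E$ be the exceptional curve over the first point. Its stabilizer is $\sg_3\times\langle\tau\rangle$, where $\sg_3$ acts faithfully on $E$ and the transposition $\tau$ fixes $E$ pointwise. Filter $V_k$ by the order of vanishing $j$ along $E$. A form of order $j$ has degree $2k-j$ in $z$. Reading off its leading coefficient in $z$, we find
$$\dim\gr_jV_1=2,3,1\quad(0\leq j\leq2),\qquad\dim\gr_jV_2=3,4,5,3,1\quad(0\leq j\leq4).$$
The element $\tau$ acts on $\gr_jV_k$ by $(-1)^{j+k}$, so $\det V_1=\det V_2=\mathrm{sgn}$.

On $P$ we have $\E=V_1(1)$ and $\delta=\mo(47)$. Outside codimension two, all curves in $P$ are irreducible with at most one node. Since $13\cdot6-2\cdot47=-16$, the moduli map has constant Jacobian and is \'etale there. Moreover,
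$$\omega_P\otimes\la^3=(\det V_2)^{-1}\otimes(\det V_1)^3\otimes\mo(2),$$
and the character in this formula is trivial. So an invariant quadratic form $Q$ on $V_2$ defines a rational section $s_Q$ of $F_{(6,6,6)}$. It is regular along every divisor met by the image of this \'etale map, including $\Delta_0$.

The complement of $\m_6^\circ$ in $\m_6$ has codimension two. The surfaces of \S\ref{sec:six} that are not del Pezzo form ten divisors in $\mathcal T$, and the general surface on each is isomorphic to $X_0$ \cite[\S8.5]{Dol}. By Lemma \ref{lem:proper}, the only possible pole of $s_Q$ in $\m_6$ is therefore along the locus of curves on $X_0$.

\begin{lemma}\label{lem:weights}
Suppose that $Q(v,v')=0$ whenever the orders of $v$ and $v'$ add up to at least six. Then $s_Q$ has no pole in $\m_6$.
\end{lemma}
\begin{proof}
The spaces $H^0(X_t,-kK_{X_t})$ form vector bundles $\mathcal W_k$ on $\mathbb A^1$. The group $\gm$ acts on the family by scaling $z$ and $t$. Let $Y\subset[\p\mathcal W_2/\gm]$ be the locus of smooth curves. It is a smooth Deligne--Mumford stack of dimension $15$. Its locus $t\neq0$ is open in $P$, and the divisor $t=0$ maps onto the locus of curves on $X_0$.

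A top form with a pole of order $a\geq1$ pulls back, under ramification of order $e$, to a form with a pole of order $e(a-1)+1$. So it suffices to show that $s_Q$ is regular as a section of $\omega_Y\otimes\la^3$. On $\p\mathcal W_2$, this bundle is
$$\omega_{\mathbb A^1}\otimes(\det\mathcal W_2)^{-1}\otimes(\det\mathcal W_1)^3\otimes\mo(2).$$

A form $v\in V_k$ extends over $t\neq0$ to the invariant section $\tilde v=t^kv(x,y,z/t)$ of $\mathcal W_k$. If $v$ has order $j$, then $t^{k-j}\tilde v$ specializes at $t=0$ to the leading term of $v$ in $z$. So these sections form a frame of $\mathcal W_k$, when $v$ runs through a basis adapted to the filtration. The sum of the exponents $k-j$ is $1$ for $V_1$ and $5$ for $V_2$.

The invariant section of $\omega_{\mathbb A^1}$ is $dt/t$. In our frames, the coefficients of $s_Q$ are therefore
$$t^{-1+5-3}\cdot t^{4-j-j'}Q(v,v')=t^{5-j-j'}Q(v,v').$$
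They are regular by hypothesis.
\end{proof}

Let $N\subset\Sym^2V_2$ be spanned by the products in Lemma \ref{lem:weights}. It is stable under the group $\Z/6$ generated by $\tau$ and a $3$-cycle $\rho\in\sg_3$. An invariant form $Q$ vanishes on $N$ as soon as it vanishes on $N^{\Z/6}$. Writing $\gr_j=\gr_jV_2$, the graded pieces of $N$ are
$$\Sym^2\gr_4,\qquad\gr_4\otimes\gr_3,\qquad\gr_4\otimes\gr_2,\qquad\Sym^2\gr_3.$$

The spaces $\gr_4,\gr_3,\gr_2$ consist of the sections of $\sg_3$-equivariant line bundles on $E$ of degrees $0,2,4$. The eigenvalues of $\rho$ on each are consecutive powers of a primitive cube root of unity $\zeta$. They are stable under inversion, since $\rho$ is conjugate to its inverse. So they are $\{1\}$, $\{1,\zeta,\zeta^2\}$ and $\{1,\zeta,\zeta,\zeta^2,\zeta^2\}$. On the second graded piece of $N$, the element $\tau$ acts by $-1$. Hence
$$\dim N^{\Z/6}=1+0+1+2=4.$$

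There are at least five independent invariant forms, so some $Q\neq0$ vanishes on $N$. By Lemmas \ref{lem:weights} and \ref{lem:extend}, the section $s_Q$ is regular on $\mb_6$. This completes the proof of Theorem \ref{thm:forms}.

\section{Double covers in genus at least ten}
We follow the argument of \cite{ACC}, and check that it still detects the double cover cycles after symmetrization.

\begin{theorem}\label{thm:large}
For every $g\geq10$, there is a non-tautological $2$-symmetric class over $\m_g$.
\end{theorem}
\begin{proof}
We choose $h,N,m$ with $g=2h+N-m-1$, a decomposition $\{1,\dots,m\}=I_1\sqcup I_2$, and a nonzero holomorphic top form $\theta$ on $Y=\mb_{h,N}$ that is invariant under $\sg_{I_1}\times\sg_{I_2}$. The forms are those of \cite[\S\S2.3, 3.5]{FaP}.
\begin{itemize}
\item If $g\neq13$, choose $0\leq m\leq2$ such that $g+m$ is $12$ or an even number at least $16$. Take $h=1$, $N=g+m-1$ and $|I_j|\leq1$. A cusp form of weight $g+m$ gives $\theta$.
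\item If $g=13$, take $h=2$, $N=14$, $m=4$ and $|I_j|=2$. The Igusa form $\chi_{10}$ gives $\theta$, which is invariant under $(\sg_2)^7$.
\end{itemize}

Label the markings of $\m_{g,2m}$ by $x_1,x_1',\dots,x_m,x_m'$, and form the two blocks $\{x_i,x_i':i\in I_j\}$. Let $Z\subset\m_{g,2m}$ be the locus of curves with an involution that has a quotient of genus $h$ and permutes each block without fixed points. This locus is invariant under permutations within the blocks. By Riemann--Hurwitz, its codimension is $c=3h-3+N=\dim Y$.

Let $\xi:Y\times Y\to\mb_{g,2m}$ glue the last $N-m$ markings in pairs, leaving the $x_i$ on the first component and the $x_i'$ on the second. For $\alpha\in A^c(\mb_{g,2m})$, let $\Phi(\alpha)$ be the action of the correspondence $\xi^*\alpha$ on $H^{c,0}(Y)$. A correspondence supported over a proper closed subset of either factor acts by zero.

Tautological classes pull back to sums of external products of cycles, so $\Phi$ kills them. By the excess intersection formula \cite[Appendix A]{GP}, a class supported on the boundary pulls back to a sum of classes supported on the boundary and multiples of $\psi$ classes. So $\Phi$ kills these too. It thus suffices to show that $\Phi([\overline Z])\neq0$.

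Let $(y_1,y_2)\in\xi^{-1}(\overline Z)$. We may assume that both curves are smooth, and that neither has a nontrivial automorphism preserving its set of markings. The glued curve carries the limiting involution. It is nontrivial, so it exchanges the two components. The quotient has arithmetic genus $h$, so every node is fixed, since a pair of exchanged nodes would raise the genus. Hence $y_2=\tau y_1$ for some $\tau\in\sg_{I_1}\times\sg_{I_2}$. Conversely, every such pair lies in $\xi^{-1}(\overline Z)$, as the nodes can be smoothed equivariantly.

The graphs of the permutations $\tau$ have the expected codimension. They appear in $\xi^*[\overline Z]$ with positive multiplicities. So $\Phi([\overline Z])\theta$ is a positive multiple of $\theta$. Therefore $[Z]$ is not tautological, and neither is the $2$-symmetric class of its closure in $\C^{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
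An $r$-symmetric class is also $(r+1)$-symmetric. If $(r+1)(g+1)\leq21$, the Chow ring is therefore tautological by Theorems \ref{C} and \ref{thm:positive}. Otherwise it is not, by Theorem \ref{B} if $g\leq9$, and by Theorems \ref{C} and \ref{thm:large} if $g\geq10$.
\end{proof}

\begin{rem}
We do not know the answer for $(r,g)=(4,4)$ or $(2,8)$. In the first case, curves on a quadric form a linear family of degree $18$, one less than Theorem \ref{thm:degree} requires. In neither case have we found a canonical form.
\end{rem}

\end{document}
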